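\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title[Commutators and the hemisphere condition]
{Commutators of singular integrals\\ on $L^p$ spaces\\
with an arbitrary variable exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose the kernel of a homogeneous singular integral $T$ is bounded on the
unit sphere and is not supported in a half-space. For an arbitrary measurable
exponent $p$, we show that the boundedness of $[b,T]$ on $L^{p(\cdot)}$
implies $b\in BMO$, and that all commutators with $BMO$ symbols are bounded
if and only if the maximal operator is bounded on $L^{p(\cdot)}$ and
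$L^{p'(\cdot)}$. Both statements extend to Banach lattices, and both fail for
every kernel supported in a half-space.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega$ be homogeneous of degree zero on $\Rn$ and integrable on the
sphere $S^{n-1}$, and put $K(x):=\Omega(x)/|x|^n$. When $\Omega$ is bounded
and has mean value zero on $S^{n-1}$, we consider the singular integral
$$
Tf(x):=\text{P.V.}\int_{\Rn}K(x-y)f(y)\,dy
$$
and its commutator $[b,T]f:=bTf-T(bf)$ with a measurable function $b$.

We work with real valued functions, and $L_c^\infty$ stands for the bounded
ones with compact support. Given a function space $X$, we say that $[b,T]$
is bounded on $X$ if $\|[b,T]f\|_X\le C\|f\|_X$ for all $f\in X$ such that
$f,bf\in L_c^\infty$. The best constant is denoted by
$\|[b,T]\|_{\mathcal{B}(X)}$. Similarly, the boundedness of $T$ is tested on
$X\cap L_c^\infty$. Cubes have sides parallel to the axes, $f_Q$ is the mean
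value of $f$ over a cube $Q$, and $Mf(x):=\sup_{Q\ni x}|f|_Q$ is the
Hardy-Littlewood maximal function. A locally integrable $b$ belongs to
$BMO(\Rn)$ if
$$
\|b\|_*:=\sup_Q\frac1{|Q|}\int_Q|b(x)-b_Q|\,dx<\infty.
$$
By the theorems of Coifman, Rochberg, and Weiss \cite{CRW} and of Janson
\cite{Janson}, for smooth $\Omega\ne0$ this condition is equivalent to the
boundedness of $[b,T]$ on $L^p(\Rn)$, $1<p<\infty$.

For a measurable $p:\Rn\to[1,\infty]$, the space $L^{p(\cdot)}(\Rn)$ is
defined by the norm
$$
\|f\|_{L^{p(\cdot)}}:=
\inf\Big\{\lambda>0:\ \int_{\Rn}|f(x)/\lambda|^{p(x)}dx\le1\Big\},
$$
where $t^\infty$ means $0$ for $t\le1$ and $\infty$ for $t>1$. Let $p_-$ and
$p_+$ be the essential infimum and supremum of $p$, and let $1/p+1/p'=1$. We
write $p\in\mathcal{M}(\Rn)$ if $1<p_-\le p_+<\infty$ and $M$ is bounded on
$L^{p(\cdot)}(\Rn)$. Descriptions of this class can be found in
\cite{Di05,GOR,Le26}.

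Karlovich and Lerner \cite[Theorem~1.1]{KL} proved two statements for smooth
$\Omega\ne0$ and $p,p'\in\mathcal{M}(\Rn)$. First, $[b,T]$ is bounded on
$L^{p(\cdot)}(\Rn)$ for every $b\in BMO(\Rn)$. Second, if $\Omega$ is odd and
$b$ is locally in $L\log L$, then the boundedness of $[b,T]$ implies
$b\in BMO(\Rn)$. Their proof of the second statement goes by duality and
interpolation. It needs only $1<p_-\le p_+<\infty$, but it depends on the
symmetry of the kernel, and they asked whether the hypotheses on $K$ and $b$
can be weakened.

The first statement is now known for rough kernels and for general function
spaces, by extrapolation \cite{CFMP,CMP}. The second was extended to
non-symmetric kernels and to various function spaces by Chaffee and
Cruz-Uribe \cite{CC}, Guo, Lian, and Wu \cite{GLW}, and Tao, Yang, Yuan, and
Zhang \cite{TYYZ}. On Lebesgue spaces with Muckenhoupt weights, rough kernels
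were treated by Lerner, Ombrosi, and Rivera-R\'{\i}os \cite{LOR} and by
Hyt\"onen \cite{Hy}; see \cite{WW} for endpoint versions. All these
extensions impose on the space a condition of Muckenhoupt or doubling type.

We show that no a priori condition on the space is needed, that the
hypothesis $p\in\mathcal{M}(\Rn)$ in the first statement is necessary, and we
find exactly the kernels for which this is so. They are described by the
\textit{hemisphere condition}:
\begin{equation}\label{H}
\text{there is no open hemisphere of $S^{n-1}$ on which $\Omega=0$ a.e.}
\tag{H}
\end{equation}
Every non-zero odd or even $\Omega$ satisfies (\ref{H}). So does a function
whose support consists of $n+1$ small caps around the vertices of a regular
simplex inscribed in $S^{n-1}$.

The main theorem reads as follows.

\begin{theorem}\label{Main}
Let $\Omega\in L^\infty(S^{n-1})$ have mean value zero.
\begin{enumerate}
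\item[{\rm (a)}]
Assume {\rm (\ref{H})}, and let $p:\Rn\to[1,\infty]$ be measurable. Then
$[b,T]$ is bounded on $L^{p(\cdot)}(\Rn)$ for every $b\in BMO(\Rn)$ if and
only if $p\in\mathcal{M}(\Rn)$.

\item[{\rm (b)}]
Assume {\rm (\ref{H})}, and let $p:\Rn\to[1,\infty]$ and
$b:\Rn\to\mathbb{R}$ be measurable. If $[b,T]$ is bounded on
$L^{p(\cdot)}(\Rn)$, then $b\in BMO(\Rn)$ and
$$
\|b\|_*\le C_\Omega\|[b,T]\|_{\mathcal{B}(L^{p(\cdot)})},
$$
where $C_\Omega$ depends only on $\Omega$.

\item[{\rm (c)}]
If {\rm (\ref{H})} fails, then there are an exponent $p:\Rn\to[2,3]$ with
$p\notin\mathcal{M}(\Rn)$ and a function
$b_0\in L^2(\Rn)\setminus BMO(\Rn)$ such that $[b,T]$ is bounded on
$L^{p(\cdot)}(\Rn)$ for every $b\in BMO(\Rn)$ and also for $b=b_0$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are special cases of a result on lattices of measurable
functions (the terminology is recalled in Section~\ref{sec:lattices}). For
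such a lattice $X$, let $N_X(b)$ be the infimum of those $N$ for which
\begin{equation}\label{eq:N}
\tau\|\chi_F\|_X\le N\|\chi_E\|_X
\end{equation}
whenever $\tau>0$, $E$ and $F$ are bounded measurable sets at a positive
distance from each other, $\chi_E\in X$, $b$ is bounded on $E$, and
$$
\Big|\int_E(b(x)-b(y))K(x-y)\,dy\Big|\ge\tau
\quad\text{for a.e. }x\in F.
$$
This restricted weak type constant makes sense for every
$\Omega\in L^1(S^{n-1})$, and $N_X(b)\le\|[b,T]\|_{\mathcal{B}(X)}$ when $T$
is defined. By $C_0(\Rn)$ we denote the Banach space of continuous functions
vanishing at infinity.

\begin{theorem}\label{th:lattice}
Assume {\rm (\ref{H})}.
\begin{enumerate}
\item[{\rm (a)}]
Let $\Omega\in L^\infty(S^{n-1})$ have mean value zero, and let $X$ be a
saturated Banach lattice on $\Rn$ with the Fatou property. The following
are equivalent:
\begin{enumerate}
\item[{\rm (i)}] $[b,T]$ is bounded on $X$ for every $b\in BMO(\Rn)$;
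\item[{\rm (ii)}] $[b,T]$ is bounded on $X$ for every $b$ in a set of the
second category in $C_0(\Rn)$;
\item[{\rm (iii)}] $T$ is bounded on $X$;
\item[{\rm (iv)}] $M$ is bounded on $X$ and on its associate space $X'$.
\end{enumerate}
In this case $\|[b,T]\|_{\mathcal{B}(X)}\le C_{\Omega,X}\|b\|_*$.

\item[{\rm (b)}]
Let $\Omega\in L^1(S^{n-1})$. There is a constant $C_\Omega$ with the
following property. If $X$ is any saturated quasi-Banach lattice on $\Rn$,
$b$ is measurable, and $N_X(b)<\infty$, then $b\in BMO(\Rn)$ and
$\|b\|_*\le C_\Omega N_X(b)$.
\end{enumerate}
\end{theorem}

The implication (iv)$\Rightarrow$(i) is the known extrapolation result. The
closest predecessors of (iii)$\Rightarrow$(iv) are due to Rutsky and
Nieraeth. Rutsky derived (iv) from the boundedness of all the Riesz
transforms \cite{Ru18} and, under convexity and concavity assumptions on
$X$, from that of one non-degenerate operator \cite{Ru14}. Nieraeth
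\cite[Theorem~A]{Ni} obtained the latter result for order continuous $X$.
Non-degeneracy there means a pointwise lower bound on two opposite
translates of every cube, which is a stronger requirement than (\ref{H}).
Following these authors, we use the Grothendieck-Krivine theorem. We apply
it successively along the sides of a closed polygon.

For Part (b) we start from the median method of \cite{LOR}, combined with
the approximation of $K$ at a Lebesgue point as in \cite{Hy}. This compares
the norms of two sets on which the values of $b$ are separated. The norms
cancel if such comparisons can be arranged in a cycle. Thus we need a closed
polygon whose sides have directions where $\Omega\ne0$ and whose vertices
lie alternately in a lower and an upper level set of $b$. The main step of
the paper is to show that (\ref{H}) provides such a polygon, however
irregular the level sets are (Propositions~\ref{pr:boundary}
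and~\ref{pr:alternating}). The argument is in the spirit of the classical
fact that a volume preserving flow on a compact manifold has no strict
Lyapunov function.

Section~\ref{sec:aux} collects the auxiliary statements. The two theorems
are proved in Section~\ref{sec:proof}, and Section~\ref{sec:concluding} is
devoted to further remarks.

\section{Auxiliary results}\label{sec:aux}

\subsection{Lattices and the spaces $L^{p(\cdot)}(\Rn)$}\label{sec:lattices}
A \textit{(quasi-)Banach lattice} on $\Rn$ is a (quasi-)Banach space $X$ of
classes of a.e. finite measurable functions such that $f\in X$ and
$|g|\le|f|$ imply $g\in X$ and $\|g\|_X\le\|f\|_X$. We set $\|f\|_X=\infty$
for $f\notin X$. The lattice is \textit{saturated} if every set of positive
measure has a subset $F$ of positive measure with $\chi_F\in X$. By
exhaustion, there are then bounded sets $F_l$ with $\chi_{F_l}\in X$ which
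increase to $\Rn$ up to a null set.

The \textit{Fatou property} means that $0\le f_k\uparrow f$ implies
$\|f_k\|_X\uparrow\|f\|_X$. It yields $\|f\|_X\le\liminf\|f_k\|_X$ whenever
$f_k\to f$ a.e., and hence also whenever $f_k\to f$ in $L^2$. The
\textit{associate space} $X'$ has the norm
$\|g\|_{X'}:=\sup\{\int|fg|:\|f\|_X\le1\}$. If $X$ is a saturated Banach
lattice with the Fatou property, then so is $X'$, and $X''=X$ isometrically
(see \cite{LN}).

\begin{lemma}\label{le:positive}
Let $X$ be a quasi-Banach lattice, $|E|<\infty$, and $\delta>0$. Then
$\inf\{\|\chi_F\|_X:F\subset E,\ |F|\ge\delta\}>0$.
\end{lemma}
\begin{proof}
Otherwise there are such sets $F_j$ with norms decreasing so fast that the
sums $s_l=\sum_{j\le l}\chi_{F_j}$ converge in $X$ to some $g$. Since
$(s_l-g)_+\le|s_k-g|$ for $k\ge l$, we have $g\ge s_l$ a.e. for all $l$.
Hence $g=\infty$ a.e. on $\limsup F_j$, a set of measure at least $\delta$.
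This is impossible.
\end{proof}

\begin{theorem}\label{th:variable}
Let $p:\Rn\to[1,\infty]$ be measurable. Then $X=L^{p(\cdot)}(\Rn)$ is a
saturated Banach lattice with the Fatou property, and $M$ is bounded on both
$X$ and $X'$ if and only if $p\in\mathcal{M}(\Rn)$.
\end{theorem}
This combines three known facts. The space $X$ is a Banach function space
with $X'=L^{p'(\cdot)}(\Rn)$, up to equivalence of norms
\cite[Theorem~3.2.13]{DHHR}. The boundedness of $M$ on $L^{p(\cdot)}(\Rn)$
implies $p_->1$ \cite[Theorem~4.7.1]{DHHR}. Finally,
$p\in\mathcal{M}(\Rn)$ implies $p'\in\mathcal{M}(\Rn)$
\cite[Theorem~8.1]{Di05}.

\subsection{Two results on $BMO$}
The first one is the John-Str\"omberg theorem.

\begin{theorem}\label{th:JS}
{\rm (see \cite{Str}).}
There are $\lambda_n\in(0,1/2)$ and $c_n>0$ with the following property. Let
$b$ be measurable and $\tau\ge0$. If for every cube $Q$ there is
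$a\in\mathbb{R}$ such that
$|\{x\in Q:|b(x)-a|>\tau\}|\le\lambda_n|Q|$, then $b\in BMO(\Rn)$ and
$\|b\|_*\le c_n\tau$.
\end{theorem}

Put $[w]_{A_2}:=\sup_Qw_Q(w^{-1})_Q$. The quadratic $A_2$ bound for $T$ from
\cite{HRT} and the commutator theorem of \cite{CPP} give the second result.

\begin{theorem}\label{th:weighted}
If $\Omega\in L^\infty(S^{n-1})$ has mean value zero, $b\in BMO(\Rn)$, and
$[w]_{A_2}<\infty$, then
$$
\|[b,T]f\|_{L^2(w)}\le
c_n\|\Omega\|_{L^\infty}[w]_{A_2}^3\|b\|_*\|f\|_{L^2(w)}
\quad(f\in L_c^\infty).
$$
\end{theorem}

\subsection{Square function estimates}
For a finite or countable family of functions write
$\|(f_j)\|_{X(\ell^2)}:=\|(\sum_jf_j^2)^{1/2}\|_X$. We shall use Krivine's
form of the Grothendieck inequality \cite[Theorem~1.f.14]{LT}, applied to
the closure of $X\cap L_c^\infty$ in $X$.

\begin{theorem}\label{th:Krivine}
If $T$ is bounded on a Banach lattice $X$, then for every finite family
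$f_j\in X\cap L_c^\infty$,
$$
\|(Tf_j)\|_{X(\ell^2)}\le
K_G\|T\|_{\mathcal{B}(X)}\|(f_j)\|_{X(\ell^2)},
$$
where $K_G$ is an absolute constant.
\end{theorem}

For order continuous $X$ the next statement is contained in
\cite[Theorem~A]{Ni}; see also \cite{SIN} for a related criterion. We need
it without order continuity and give a direct proof. Submultiplicativity is
used in it much as in \cite{LP}.

\begin{prop}\label{pr:square}
Let $X$ be a saturated Banach lattice with the Fatou property. Suppose that
\begin{equation}\label{eq:square}
\big\|\big((f_j)_{Q_j}\chi_{Q_j}\big)\big\|_{X(\ell^2)}
\le C\|(f_j)\|_{X(\ell^2)}
\end{equation}
for all finite families of cubes $Q_j$, not necessarily distinct, and of
non-negative $f_j\in X\cap L_c^\infty$. Then $M$ is bounded on $X$ and on
$X'$.
\end{prop}
\begin{proof}
By saturation and the Fatou property, (\ref{eq:square}) extends to countable
families of non-negative measurable functions. It also passes to $X'$.
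Indeed, take finitely many $0\le g_j\in X'\cap L_c^\infty$, and
$0\le f\in X$. Put $\Phi:=(\sum_j(g_j)_{Q_j}^2\chi_{Q_j})^{1/2}$ and
$f_j:=f\,(g_j)_{Q_j}\chi_{Q_j}/\Phi$, with $0/0=0$. Then
$\sum f_j^2\le f^2$ and
$$
\int f\Phi=\sum_j\int_{Q_j}f_j\,(g_j)_{Q_j}
=\sum_j\int_{Q_j}(f_j)_{Q_j}\,g_j
\le C\|f\|_X\|(g_j)\|_{X'(\ell^2)}.
$$
So it suffices to treat $X$. Since $M$ is dominated by a multiple of a sum
of $3^n$ dyadic maximal operators (see \cite{LNa}), it is enough to estimate
one of them, $M^d$, on non-negative $f\in X\cap L_c^\infty$.

Let $a:=2^{n+1}$, $O_k:=\{M^df>a^k\}$, and $D_k:=O_k\setminus O_{k+1}$ for
$k\in\mathbb{Z}$. The set $O_k$ is the union of the family $\mathcal{F}_k$
of maximal dyadic cubes with $f_Q>a^k$. These cubes satisfy
$f_Q\le2^na^k$, whence $|Q\cap O_{k+1}|\le a^{-k-1}\int_Qf\le|Q|/2$. Put
$\E_kg:=\sum_{Q\in\mathcal{F}_k}g_Q\chi_Q$. Applying (\ref{eq:square}) to
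the functions $g_j\chi_Q$, $Q\in\mathcal{F}_{k_j}$, we get
\begin{equation}\label{eq:square-1}
\|(\E_{k_j}g_j)\|_{X(\ell^2)}\le C\|(g_j)\|_{X(\ell^2)}
\end{equation}
for arbitrary integers $k_j$ and $g_j\ge0$.

For $l\ge0$, let $\gamma_l\le C$ be the best constant in
$$
\|(\E_kg_k)_{k\in\mathbb{Z}}\|_{X(\ell^2)}
\le\gamma_l\|(g_k)_{k\in\mathbb{Z}}\|_{X(\ell^2)},
$$
where $g_k\ge0$ vanishes outside $O_{k+l}$. If $g$ vanishes outside
$O_{k+l}$, then $\E_kg=\E_k\E_{k+l}g$. Therefore
$\gamma_{l+l'}\le\gamma_l\gamma_{l'}$. For such $g\ge0$ and $1\le j\le l$
we also have
$$
\E_kg\le2\,\E_k(\chi_{D_{k+j}}\E_{k+j}g),
$$
because $D_{k+j}$ occupies at least half of each cube of
$\mathcal{F}_{k+j}$. We average over $j$. Since the sets $D_{k+j}$ are
disjoint,
$$
\E_kg\le\frac2l\,\E_k\Big(\Big(\sum_{j=1}^l(\E_{k+j}g)^2\Big)^{1/2}\Big).
$$
Two applications of (\ref{eq:square-1}) give $\gamma_l\le2C^2l^{-1/2}$.
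Together with submultiplicativity, this shows that $\gamma_l$ decays
exponentially.

On $D_k$ we have $M^df\le a^{k+1}\le a\,\E_kf$. As $f$ is bounded, the sets
$D_k$ cover $\{M^df>0\}$ and $\E_kf=\sum_{l\ge0}\E_k(f\chi_{D_{k+l}})$.
Hence
$$
\|M^df\|_X\le
a\sum_{l\ge0}\big\|\big(\E_k(f\chi_{D_{k+l}})\big)_k\big\|_{X(\ell^2)}
\le a\Big(\sum_{l\ge0}\gamma_l\Big)\|f\|_X,
$$
as required.
\end{proof}

\subsection{The cone of a kernel}
In the rest of Section~\ref{sec:aux}, $\Omega\in L^1(S^{n-1})$ satisfies
(\ref{H}). Let $\Gamma$ be the set of all $v\ne0$ such that $K(v)\ne0$ and
$$
\lim_{\rho\to0}\rho^{-n}\int_{B(v,\rho)}|K(y)-K(v)|\,dy=0.
$$
Then $\Gamma$ is a cone, that is, $t\Gamma=\Gamma$ for $t>0$. It coincides
with $\{K\ne0\}$ up to a null set, and each of its points is a density
point of $\Gamma$. Put
$$
G:=\Gamma+\Gamma.
$$

\begin{lemma}\label{le:cone}
\begin{enumerate}
\item[{\rm (a)}]
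For every $\xi\ne0$ there are $m\ge2$ and $v_1,\dots,v_m\in\Gamma$ such that
$v_1+\dots+v_m=0$ and $\xi\cdot v_i\ne0$ for all $i$.
\item[{\rm (b)}]
The set $G$ is an open cone containing $\Gamma$, and
$|\Gamma\cap(w-\Gamma)|>0$ for every $w\in G$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By (\ref{H}), the cone $\Gamma\setminus\xi^\perp$ lies in no half-space
$\{x:x\cdot e\ge0\}$, $e\ne0$. Hence its convex hull contains the origin.

(b) If $w=v+v'$ with $v,v'\in\Gamma$, then $v$ is a density point of both
$\Gamma$ and $w-\Gamma$, so $|\Gamma\cap(w-\Gamma)|>0$. By the continuity of
translations in $L^1_{\rm loc}$, this inequality persists for all $w'$ near
$w$, and so $w'\in G$. Finally, $v=v/2+v/2\in G$ for $v\in\Gamma$.
\end{proof}

\subsection{Polygons inscribed in the boundary of an open set}
By a \textit{$G$-cycle} we mean a sequence $z_0,z_1,\dots,z_k=z_0$, $k\ge1$,
with $z_j-z_{j-1}\in G$ for all $j$. A \textit{$\Gamma$-cycle} is defined in
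the same way. If $0\in G$, which is always the case for $n=1$, then each
point forms a $G$-cycle and the two results of this subsection are trivial.
So we may assume in their proofs that $0\notin G$ and $n\ge2$. We write
$\Hn$ for the $(n-1)$-dimensional Hausdorff measure.

\begin{lemma}\label{le:flat}
If a closed set $S$ contains no $G$-cycle, then $\Hn(S\cap\Sigma)=0$ for
every Lipschitz graph $\Sigma$ over a hyperplane. In particular, $|S|=0$.
\end{lemma}
\begin{proof}
Suppose $\Hn(S\cap\Sigma)>0$. Then the projection of $S\cap\Sigma$ to the
hyperplane has positive measure. By Rademacher's theorem, it has a density
point at which the function defining $\Sigma$ is differentiable. Let $z$ be
the corresponding point of $\Sigma$ and $z+\xi^\perp$ the tangent plane.
Then
\begin{equation}\label{eq:tangent}
\operatorname{dist}(z+ty,S)=o(t)\quad\text{as }t\downarrow0,
\quad\text{for every }y\in\xi^\perp.
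\end{equation}
Take $v_1,\dots,v_m$ from Lemma~\ref{le:cone}(a). For all pairs $i,j$ with
$\xi\cdot v_i>0>\xi\cdot v_j$ put
$$
w_{ij}:=|\xi\cdot v_j|\,v_i+|\xi\cdot v_i|\,v_j\in G\cap\xi^\perp.
$$
The sum of these vectors is $\frac12(\sum_i|\xi\cdot v_i|)\sum_iv_i=0$.
Hence $\xi^\perp$ contains a $G$-cycle $y_0,\dots,y_k$. Since $G$ is an open
cone, (\ref{eq:tangent}) allows us, for small $t$, to move the points
$z+ty_j$ into $S$ so that they still form a $G$-cycle. This is a
contradiction. The last assertion follows by Fubini's theorem.
\end{proof}

We recall the slicing formula for functions of bounded variation
\cite[Theorems~3.103 and~3.107]{AFP}. Let $u\in BV_{\rm loc}(\Rn)$, let $U$
be bounded and open, and let $v\ne0$. Then $u|_\ell\in BV_{\rm loc}(\ell)$
for almost every line $\ell$ of direction $v$, and
\begin{equation}\label{eq:slicing}
v\cdot Du(U)=|v|\int D(u|_\ell)(U\cap\ell)\,d\ell.
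\end{equation}
Here the lines are oriented by $v$, and $d\ell$ is the Lebesgue measure on
$v^\perp$.

\begin{prop}\label{pr:boundary}
If $O\subset\Rn$ is open, non-empty, and not dense, then $\partial O$
contains a $G$-cycle.
\end{prop}
\begin{proof}
Suppose that $S:=\partial O$ contains no $G$-cycle.

\textit{Step 1: reachable sets.}
Fix a countable base $\mathcal{V}$ of non-empty relatively open subsets of
$S$. For $V\in\mathcal{V}$, let $R_V$ be the set of the last points of all
sequences $z_0,\dots,z_k\in S$, $k\ge0$, with $z_0\in V$ and
$z_j-z_{j-1}\in G$. Then
\begin{equation}\label{eq:R}
R_V=V\cup\big(S\cap(R_V+G)\big).
\end{equation}
In particular, $R_V$ is relatively open in $S$ and hence $\sigma$-compact.

In suitable orthogonal coordinates, $G$ contains a cone
$\Lambda=\{(x',x_n):x_n>L|x'|\}$. The set $W_V:=R_V+\Lambda$ is given by
the inequality
$$
x_n>\inf_{z\in R_V}\big(z_n+L|x'-z'|\big).
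$$
So it is either $\Rn$ or the open region above a Lipschitz graph. In both
cases $\chi_{W_V}\in BV_{\rm loc}(\Rn)$. By (\ref{eq:R}),
$S\cap W_V\subset R_V\subset\overline{W_V}$. This and Lemma~\ref{le:flat}
give
\begin{equation}\label{eq:W}
\chi_{W_V}=\chi_{R_V}\ \text{ on }S\setminus\partial W_V,
\qquad\Hn(S\cap\partial W_V)=0.
\end{equation}

\textit{Step 2: a cap of $O$.}
Take $x_0\notin\overline O$ and a point $z^*\in\overline O$ nearest to
$x_0$. Moving $x_0$ halfway to $z^*$, we may assume that $z^*$ is the only
nearest point. Let $v_1,\dots,v_m$ be given by Lemma~\ref{le:cone}(a) for
$\xi:=z^*-x_0$. The compact sets $\overline O\cap\overline{B(x_0,r)}$
decrease to $\{z^*\}$ as $r\downarrow|\xi|$. Hence we can choose
$r>|\xi|$ such that, with $B:=B(x_0,r)$ and $U:=O\cap B$,
\begin{equation}\label{eq:sign}
\operatorname{sgn}\big((x-x_0)\cdot v_i\big)
=\operatorname{sgn}(\xi\cdot v_i)
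\quad(x\in\overline U,\ 1\le i\le m).
\end{equation}
Avoiding countably many values of $r$, we also ensure that
\begin{equation}\label{eq:sphere}
\Hn(\partial B\cap\partial W_V)=0\quad(V\in\mathcal{V}).
\end{equation}

The set $U$ is non-empty, open, and bounded, and
$\partial U\subset S\cup(O\cap\partial B)$. If $\ell$ is a line of direction
$v_i$, we call the components of $U\cap\ell$ \textit{chords} and write them
as $(a,c)$, where $c-a$ is a positive multiple of $v_i$. By
(\ref{eq:sign}), $|x-x_0|$ is strictly monotone along a chord. So every
chord has at least one endpoint in $S$, and $c\in S$ whenever
$\xi\cdot v_i<0$.

\textit{Step 3: monotonicity along chords.}
Let $h_V$ be the characteristic function of the $\sigma$-compact set
$$
\{z+tv_j:\ z\in R_V,\ t\ge0,\ 1\le j\le m\}.
$$
By (\ref{eq:R}), $h_V=\chi_{R_V}$ on $S$. We claim that
\begin{equation}\label{eq:monotone}
h_V(a)\le h_V(c)\quad\text{for every chord }(a,c).
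\end{equation}
Let $h_V(a)=1$, say $a=z+tv_j$ with $z\in R_V$. If $a\in S$, then
$a\in R_V$, and $h_V(c)=1$ by definition. If $a\notin S$, then $c\in S$ and
$c-z=tv_j+(c-a)\in G$, so $c\in R_V$. This proves (\ref{eq:monotone}).

\textit{Step 4: the total flux is zero.}
Fix $V$. Put $g:=(h_V-\chi_{W_V})\chi_{O\cap\partial B}$, and let $\nu$ be
the outer unit normal to $\partial B$. By (\ref{eq:W}) and
(\ref{eq:sphere}), almost every line $\ell$ of direction $v_i$ misses
$\partial U\cap\partial W_V$. At each endpoint of a chord on such a line,
$h_V=\chi_{W_V}+g$ and $\chi_{W_V}$ is locally constant. Further, a point
$x\in\ell\cap O\cap\partial B$ is an endpoint of exactly one chord on
$\ell$. It is the terminal point if $v_i\cdot\nu(x)>0$ and the initial
point if $v_i\cdot\nu(x)<0$. Therefore, for almost every $\ell$,
\begin{multline*}
\sum_{(a,c)\subset\ell}\big(h_V(c)-h_V(a)\big)\\
=D(\chi_{W_V}|_\ell)(U\cap\ell)
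+\sum_{x\in\ell\cap\partial B}g(x)\operatorname{sgn}(v_i\cdot\nu(x)),
\end{multline*}
where the first sum runs over all chords on $\ell$. We integrate over
$\ell$, using (\ref{eq:slicing}) for the first term on the right and
projecting $\partial B$ along $v_i$ for the second. This gives
$$
|v_i|\int\sum_{(a,c)\subset\ell}\big(h_V(c)-h_V(a)\big)\,d\ell
=v_i\cdot\Big(D\chi_{W_V}(U)+\int_{\partial B}g\,\nu\,d\Hn\Big).
$$
The left-hand sides are non-negative by (\ref{eq:monotone}). The right-hand
sides add up to zero, since $\sum v_i=0$. So all of them vanish. As
$\mathcal{V}$ is countable, we conclude that for every $i$ and almost every
line of direction $v_i$, all chords $(a,c)$ on this line satisfy
\begin{equation}\label{eq:equal}
h_V(a)=h_V(c)\quad\text{for all }V\in\mathcal{V}.
\end{equation}

\textit{Step 5: closing the polygon.}
There is $i$ with $\xi\cdot v_i<0$. Since $U$ is open and non-empty, some
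chord $(a,c)$ of direction $v_i$ satisfies (\ref{eq:equal}). Then $c\in S$
and $c-a=sv_i$ with $s>0$. The union of the segments $[v_i,v_j]$,
$1\le j\le m$, is a compact subset of $G$. Let $d>0$ be its distance from
$\Rn\setminus G$. By homogeneity,
\begin{equation}\label{eq:room}
B(sv_i+tv_j,sd)\subset G\quad(t\ge0,\ 1\le j\le m).
\end{equation}
Choose $V\in\mathcal{V}$ with $c\in V\subset B(c,sd)$. Then $h_V(c)=1$, and
(\ref{eq:equal}) shows that $a=z+tv_j$ for some $z\in R_V$, $t\ge0$, and
$j$. Let $z_0,\dots,z_k=z$ be a sequence as in the definition of $R_V$. By
(\ref{eq:room}),
$$
z_0-z_k=(z_0-c)+sv_i+tv_j\in G.
$$
Thus $z_0,\dots,z_k,z_0$ is a $G$-cycle in $S$, a contradiction.
\end{proof}

\subsection{Alternating polygons}
\begin{prop}\label{pr:alternating}
Let $A_0,A_1\subset\Rn$ be sets of positive measure, not necessarily
disjoint, such that $|\Rn\setminus(A_0\cup A_1)|=0$. Then there is a
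$\Gamma$-cycle $x_0,\dots,x_{2k}$ with $x_j\in A_0$ for even $j$ and
$x_j\in A_1$ for odd $j$.
\end{prop}
\begin{proof}
For $\varepsilon\in\{0,1\}$, let $S_\varepsilon$ be the closed set of points
all of whose neighborhoods meet $A_\varepsilon$ in positive measure. Then
$|A_\varepsilon\setminus S_\varepsilon|=0$ and $S_0\cup S_1=\Rn$. Put
$S:=S_0\cap S_1$.

We claim first that $S$ contains a $G$-cycle. By Lemma~\ref{le:flat}, we may
assume $|S|=0$. Then the disjoint open sets $O:=\Rn\setminus S_1$ and
$\Rn\setminus S_0$ contain almost all of $A_0$ and $A_1$, respectively. So
$O$ is non-empty and not dense. Since $\partial O\subset S$,
Proposition~\ref{pr:boundary} proves the claim.

Our second claim is that for $z\in S$, $\delta>0$, and
$\varepsilon\in\{0,1\}$, there are
\begin{equation}\label{eq:switch}
x\in A_\varepsilon\cap B(z,\delta),\quad
y\in A_{1-\varepsilon}\cap B(z,\delta)
\quad\text{with}\quad y-x\in\Gamma.
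\end{equation}
Take $v_1,\dots,v_m\in\Gamma$ with zero sum, rescaled so that
$|v_i|<r:=\delta/(m+1)$. Let $\psi:=\chi_{\Gamma\cap B(0,r)}$. The $m$-fold
convolution $\psi^{*m}$ is continuous, and $\psi^{*m}(0)>0$. Indeed, the
$v_i$ are density points of $\Gamma$. So the proportion of
$(y_1,\dots,y_{m-1})\in\prod_{i<m}B(v_i,\rho)$ for which all $y_i$ and
$-\sum_{i<m}y_i$ lie in $\Gamma\cap B(0,r)$ tends to one as $\rho\to0$.
Hence $\psi^{*m}>0$ on $B(0,2\kappa)$ for some $\kappa\in(0,r)$.

Put $f_0:=\chi_{A_\varepsilon\cap B(z,\kappa)}$ and $f_j:=f_{j-1}*\psi$ for
$1\le j\le m$. These functions vanish outside $B(z,\delta)$. Suppose that
(\ref{eq:switch}) fails. If $f_{j-1}=0$ a.e. outside $A_\varepsilon$, then
$f_j=0$ everywhere on $A_{1-\varepsilon}$, and therefore a.e. outside
$A_\varepsilon$. By induction, $f_m=0$ on $A_{1-\varepsilon}$. But $f_m>0$
on $B(z,\kappa)$, and this ball meets $A_{1-\varepsilon}$. This proves the
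second claim.

Now let $z_0,\dots,z_l=z_0$ be a $G$-cycle in $S$; indices are taken modulo
$l$. By Lemma~\ref{le:cone}(b), for each $j$ there are
$\varepsilon_j\in\{0,1\}$ and a bounded set of positive measure
$$
Y_j\subset A_{1-\varepsilon_j}\cap(z_{j-1}+\Gamma)\cap(z_j-\Gamma).
$$
By the continuity of translations, there is $\delta>0$ such that
\begin{equation}\label{eq:corner}
Y_j\cap(x+\Gamma)\cap(x'-\Gamma)\ne\emptyset
\quad\big(x\in B(z_{j-1},\delta),\ x'\in B(z_j,\delta)\big).
\end{equation}
Choose points $z_j^-\in A_{\varepsilon_j}$ and
$z_j^+\in A_{\varepsilon_{j+1}}$ in $B(z_j,\delta)$ as follows. If
$\varepsilon_j=\varepsilon_{j+1}$, take $z_j^-=z_j^+$. Otherwise use
(\ref{eq:switch}) to get $z_j^+-z_j^-\in\Gamma$. By (\ref{eq:corner}), there
are $y_j\in Y_j$ with $y_j-z_{j-1}^+\in\Gamma$ and $z_j^--y_j\in\Gamma$.
Consider the cyclic sequence
$$
y_1,\ z_1^-,\ z_1^+,\ y_2,\ z_2^-,\ z_2^+,\ \dots,\ y_l,\ z_l^-,\ z_l^+,
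$$
and delete $z_j^+$ whenever $\varepsilon_j=\varepsilon_{j+1}$. With a
suitable starting point, this is the required $\Gamma$-cycle.
\end{proof}

\subsection{A lower bound along an alternating polygon}
The estimate for a single side in the next proof is an adaptation of the
arguments in \cite{LOR,Hy}. We write $\omega_\rho:=|B(0,\rho)|$.

\begin{lemma}\label{le:cycle}
Let $x_0,\dots,x_{2k}$ be a $\Gamma$-cycle and $0<\alpha<1$. For every
sufficiently small $\rho>0$ there is $c>0$ with the following property. Let
$b$ be measurable, $s<s'$, and
$$
E_j:=
\begin{cases}
\{x\in B(x_j,\rho):b(x)\le s\},&j\text{ even},\\
\{x\in B(x_j,\rho):b(x)>s'\},&j\text{ odd}.
\end{cases}
$$
If $|E_j|\ge\alpha\omega_\rho$ for all $j$, then $N_X(b)\ge c(s'-s)$ for
every saturated quasi-Banach lattice $X$.
\end{lemma}
\begin{proof}
Put $w_j:=x_j-x_{j-1}\in\Gamma$. Let $\rho$ be so small that
$4\rho<|w_j|$ and
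$$
\int_{B(w_j,2\rho)}|K(y)-K(w_j)|\,dy\le
\frac{\alpha\omega_\rho}{16}|K(w_j)|
\quad(1\le j\le2k).
$$
Let $g\ge0$ be integrable and vanish outside $B(x_{j-1},\rho)$. By Fubini's
theorem,
$$
\int_{B(x_j,\rho)}\Big|\frac{K*g(x)}{K(w_j)}-\|g\|_{L^1}\Big|\,dx
\le\frac{\alpha\omega_\rho}{16}\|g\|_{L^1}.
$$
Hence, by Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
K*g(x)/K(w_j)\ge\|g\|_{L^1}/2
\end{equation}
for $x\in B(x_j,\rho)$ outside a set of measure at most
$\alpha\omega_\rho/8$.

Call a set $F$ \textit{$j$-admissible} if $F\subset E_j$,
$|F|\ge|E_j|/2$, and $b$ is bounded on $F$. Let $\varphi_j$ be the infimum
of $\|\chi_F\|_X$ over such sets. By saturation and
Lemma~\ref{le:positive}, $0<\varphi_j<\infty$. Also
$\varphi_{2k}=\varphi_0$.

Put $\tilde b:=|b-(s+s')/2|$, so that $\tilde b\ge(s'-s)/2$ on every $E_j$.
If $E$ is $(j-1)$-admissible, then for a.e. $x\in E_j$,
\begin{equation}\label{eq:split}
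\Big|\int_E(b(x)-b(y))K(x-y)\,dy\Big|
=\big|\tilde b(x)\,K*\chi_E(x)+K*(\tilde b\chi_E)(x)\big|.
\end{equation}
Apply (\ref{eq:cheb}) to $\chi_E$ and to $\tilde b\chi_E$. On a subset of
$E_j$ of measure at least $3|E_j|/4$, the quantity (\ref{eq:split}) is at
least
$$
\frac12|K(w_j)|(s'-s)|E|\ge c(s'-s),
\qquad c:=\frac{\alpha\omega_\rho}{4}\min_i|K(w_i)|.
$$
This subset contains a $j$-admissible set. We may assume $N_X(b)<\infty$.
Using (\ref{eq:N}) and taking the infimum over $E$, we get
$$
c(s'-s)\varphi_j\le N_X(b)\varphi_{j-1}\quad(1\le j\le2k).
$$
It remains to multiply these inequalities and cancel the product of the
$\varphi_j$.
\end{proof}

\section{Proofs of Theorems \ref{Main} and \ref{th:lattice}}
\label{sec:proof}

\subsection{Proof of Theorem \ref{th:lattice}(a)}
The implication (i)$\Rightarrow$(ii) follows from Baire's theorem.

(ii)$\Rightarrow$(iii). Let $\mathcal{C}_j$ be the set of $b\in C_0(\Rn)$
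with $\|[b,T]\|_{\mathcal{B}(X)}\le j$. It is convex and symmetric. If
$b_k\to b$ pointwise and boundedly, then $[b_k,T]f\to[b,T]f$ in $L^2$ for
$f\in L_c^\infty$. So $\mathcal{C}_j$ is closed, by the Fatou property. By
(ii), some $\mathcal{C}_j$ contains a ball, and hence a ball centered at
zero. Thus
$$
\|[b,T]\|_{\mathcal{B}(X)}\le C\|b\|_{L^\infty}
$$
for $b\in C_0(\Rn)$. The same limiting argument extends this to all bounded
continuous $b$.

Fix $\theta\in S^{n-1}$ and $f\in X\cap L_c^\infty$. Write
$e_t(x):=e^{2\pi it\theta\cdot x}=c_t(x)+is_t(x)$ for $t>0$. The function
\begin{equation}\label{eq:modulation}
c_t[c_t,T]f+s_t[s_t,T]f
=Tf-\operatorname{Re}\big(\overline{e_t}\,T(e_tf)\big)
\end{equation}
has norm at most $2C\|f\|_X$. The Fourier multiplier $\sigma$ of $T$ is
homogeneous of degree zero, and for $|\xi|=1$,
$$
\sigma(\xi)=\int_{S^{n-1}}\Omega(y)\Big(\log\frac1{|\xi\cdot y|}
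-\frac{i\pi}2\operatorname{sgn}(\xi\cdot y)\Big)\,d\Hn(y)
$$
(see \cite[Chap.~4]{Duo}). Since $\Omega$ is bounded, $\sigma$ is
continuous on the sphere. The Fourier transform of
$\overline{e_t}\,T(e_tf)$ is $\sigma(\xi+t\theta)\widehat f(\xi)$. Hence
(\ref{eq:modulation}) tends to $Tf-(\operatorname{Re}\sigma(\theta))f$ in
$L^2$ as $t\to\infty$. By the Fatou property,
$\|Tf\|_X\le(2C+|\sigma(\theta)|)\|f\|_X$.

(iii)$\Rightarrow$(iv). Take $v_1,\dots,v_m\in\Gamma$ with zero sum. For
$0\le i\le m$, let $P_i$ be the cube of side $\rho$ centered at
$v_1+\dots+v_i$. Thus $P_0=P_m$ is centered at the origin. For small $\rho$
consecutive cubes are separated, and the operator
$$
\chi_{P_m}T\chi_{P_{m-1}}T\cdots\chi_{P_1}T\chi_{P_0}
$$
has the kernel
$$
\mathcal{K}(y_m,y_0)=\int_{P_1\times\dots\times P_{m-1}}
\prod_{i=1}^mK(y_i-y_{i-1})\,dy_1\cdots dy_{m-1}
\quad(y_0,y_m\in P_0).
$$
The factors are bounded uniformly in small $\rho$. So the integrand differs
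from $\prod_iK(v_i)\ne0$ by at most $C\sum_i|K(y_i-y_{i-1})-K(v_i)|$. Each
term of this sum contains a variable of integration, because $m\ge2$. Since
the $v_i$ are Lebesgue points of $K$,
$$
\rho^{-n(m-1)}\mathcal{K}(y_m,y_0)\to\prod_{i=1}^mK(v_i)
\quad(\rho\to0)
$$
uniformly in $y_0,y_m\in P_0$. Fix $\rho$ for which $\mathcal{K}$ has
constant sign and is bounded away from zero.

Given a cube $Q$, let $Q^{(i)}$ be the image of $P_i$ under the map
$x\mapsto x_Q+tx$, $t>0$, which takes $P_0$ onto $Q$. Since $T$ commutes
with such maps, there is $c=c(\Omega)>0$ such that
$$
c\,f_Q\chi_Q\le
\big|\chi_{Q^{(m)}}T\chi_{Q^{(m-1)}}T\cdots
\chi_{Q^{(1)}}T(\chi_Qf)\big|
\quad(0\le f\in L_c^\infty).
$$
Each operator $\chi_{Q^{(i)}}T\chi_{Q^{(i-1)}}$ maps $X\cap L_c^\infty$
into itself. Hence $m$ applications of Theorem~\ref{th:Krivine} give
(\ref{eq:square}) with $C=c^{-1}(K_G\|T\|_{\mathcal{B}(X)})^m$. Now (iv)
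follows from Proposition~\ref{pr:square}.

(iv)$\Rightarrow$(i). We recall the Rubio de Francia argument (see
\cite{CMP}). For non-zero $f\in X\cap L_c^\infty$ and $g\in X'$ put
$$
u:=\sum_{k\ge0}\frac{M^k|f|}{(2\|M\|_{\mathcal{B}(X)})^k},
\qquad
v:=\sum_{k\ge0}\frac{M^k|g|}{(2\|M\|_{\mathcal{B}(X')})^k}.
$$
Then $|f|\le u$, $\|u\|_X\le2\|f\|_X$, and
$Mu\le2\|M\|_{\mathcal{B}(X)}u$, and similarly for $v$. Hence $w:=v/u$
satisfies $[w]_{A_2}\le4\|M\|_{\mathcal{B}(X)}\|M\|_{\mathcal{B}(X')}$. By
the Cauchy-Schwarz inequality and Theorem~\ref{th:weighted},
\begin{align*}
\int\big|g\,[b,T]f\big|
&\le\|[b,T]f\|_{L^2(w)}\Big(\int uv\Big)^{1/2}\\
&\le C\|b\|_*\int uv\le4C\|b\|_*\|f\|_X\|g\|_{X'}.
\end{align*}
Since $X''=X$, we get $\|[b,T]f\|_X\le C_{\Omega,X}\|b\|_*\|f\|_X$ for all
$f\in X\cap L_c^\infty$. \qed

\subsection{Proof of Theorem \ref{th:lattice}(b)}
Let $\mu:=\lambda_n/2$, with $\lambda_n$ from Theorem~\ref{th:JS}. For a
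cube $Q$ put
\begin{align*}
a^-(b,Q)&:=\inf\{t:|\{x\in Q:b(x)\le t\}|\ge\mu|Q|\},\\
a^+(b,Q)&:=\sup\{t:|\{x\in Q:b(x)\ge t\}|\ge\mu|Q|\}.
\end{align*}
Each of the sets $\{b\le a^-\}$ and $\{b\ge a^+\}$ meets $Q$ in measure at
least $\mu|Q|$. Also $a^-\le b\le a^+$ on $Q$ outside a set of measure at
most $\lambda_n|Q|$. By Theorem~\ref{th:JS}, it suffices to show that
\begin{equation}\label{eq:goal}
a^+(b,Q)-a^-(b,Q)\le CN_X(b),
\end{equation}
with $C$ independent of $b$, $Q$, and $X$.

Suppose this is false. Translations and dilations carry saturated
quasi-Banach lattices to lattices of the same kind. By the homogeneity of
$K$, they preserve $N_X(b)$ when applied to $b$ and $X$ simultaneously. Also
$N_X(tb+t')=tN_X(b)$ for $t>0$. Hence, with $Q_0:=[0,1]^n$, there are
functions $b_l$ and lattices $X_l$ such that
\begin{equation}\label{eq:contra}
a^-(b_l,Q_0)=0,\quad a^+(b_l,Q_0)=1,\quad N_{X_l}(b_l)\to0.
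\end{equation}
Passing to a subsequence, we may assume that for each rational
$s\in(0,1)$, the functions $\chi_{\{b_l\le s\}}$ converge weakly$^*$ in
$L^\infty(\Rn)$ to a function $u_s$. Then $0\le u_s\le u_{s'}\le1$ a.e. for
$s<s'$, and
\begin{equation}\label{eq:nontrivial}
\mu\le\int_{Q_0}u_s(x)\,dx\le1-\mu.
\end{equation}
Choose $t\in(0,1)$ at which the one-sided limits of the monotone function
$s\mapsto\int u_s(x)e^{-|x|}dx$ coincide. Then
\begin{equation}\label{eq:nojump}
\sup_{s<t}u_s=\inf_{s>t}u_s\quad\text{a.e.}
\end{equation}
Let $\mathcal{L}$ be the set of common Lebesgue points of all $u_s$, and put
\begin{align*}
A_0&:=\{x\in\mathcal{L}:u_s(x)>0\text{ for some }s<t\},\\
A_1&:=\{x\in\mathcal{L}:u_s(x)<1\text{ for some }s>t\}.
\end{align*}
Both sets have positive measure by (\ref{eq:nontrivial}). By
(\ref{eq:nojump}), they cover almost all of $\Rn$.

Let $x_0,\dots,x_{2k}$ be the $\Gamma$-cycle given by
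Proposition~\ref{pr:alternating}. On $\mathcal{L}$ the values $u_s(x)$ are
monotone in $s$. So there are rationals $s<t<s'$ and $\alpha\in(0,1)$ such
that $u_s(x_j)>\alpha$ for even $j$ and $1-u_{s'}(x_j)>\alpha$ for odd $j$.
Fix $\rho$ so small that Lemma~\ref{le:cycle} applies and that these strict
inequalities hold for the mean values over the balls $B(x_j,\rho)$. By
weak$^*$ convergence, $b_l$ satisfies the hypothesis of
Lemma~\ref{le:cycle} for all large $l$. Hence $N_{X_l}(b_l)\ge c(s'-s)$
with $c>0$ independent of $l$. This contradicts (\ref{eq:contra}) and
proves (\ref{eq:goal}). \qed

\subsection{Proof of Theorem \ref{Main}}
Parts (a) and (b) follow from Theorems~\ref{th:lattice}
and~\ref{th:variable}.

The example for Part (c) uses the same effect as the theory of one-sided
singular integrals on the line \cite{AFM}. Suppose that $\Omega(x)=0$ for
a.e. $x$ with $x\cdot e<0$, where $e\ne0$. Put
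$H_\pm:=\{x:\pm x\cdot e>0\}$. If $g\in L^2$ vanishes on $H_-$, then so
does $Tg$. Define
$$
q(x):=2+\min\{1,(2-|x|)_+\},\qquad
p(x):=\begin{cases}q(x),&x\in H_-,\\ 2,&x\notin H_-.\end{cases}
$$
The exponent $q$ is Lipschitz and constant outside a ball, so
$q\in\mathcal{M}(\Rn)$ by \cite{Di04}. Since $p\le q$, with equality outside
a ball, $L^{q(\cdot)}(\Rn)$ is continuously embedded in
$L^{p(\cdot)}(\Rn)$.

For $0<r<1$, the norm of $\chi_{B(0,r)\cap H_+}$ in $L^{p(\cdot)}(\Rn)$ is
a constant multiple of $r^{n/2}$. Its maximal function is at least $c_n>0$
on $B(0,r)\cap H_-$, and so has norm at least $c_n'r^{n/3}$. Letting
$r\to0$, we see that $p\notin\mathcal{M}(\Rn)$.

Let $f\in L_c^\infty$, $f_\pm:=f\chi_{H_\pm}$, and $b\in BMO(\Rn)$. The
proof of (iv)$\Rightarrow$(i)$\Rightarrow$(ii)$\Rightarrow$(iii) above did
not use (\ref{H}). Hence $[b,T]$ and $T$ are bounded on $L_c^\infty$ in the
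norms of $L^{q(\cdot)}(\Rn)$ and of $L^2(\Rn)$. In particular,
$$
\|[b,T]f_-\|_{L^{p(\cdot)}}\le C\|[b,T]f_-\|_{L^{q(\cdot)}}
\le C'\|b\|_*\|f_-\|_{L^{q(\cdot)}}=C'\|b\|_*\|f_-\|_{L^{p(\cdot)}}.
$$
The function $[b,T]f_+$ vanishes on $H_-$, so
$$
\|[b,T]f_+\|_{L^{p(\cdot)}}=\|[b,T]f_+\|_{L^2}
\le C\|b\|_*\|f_+\|_{L^2}=C\|b\|_*\|f_+\|_{L^{p(\cdot)}}.
$$
Thus $[b,T]$ is bounded on $L^{p(\cdot)}(\Rn)$.

Finally, let $\beta(x):=\max\{\log(1/|x|),0\}$, which belongs to
$BMO(\Rn)$, and put $b_0:=\beta\chi_{H_+}\in L^2(\Rn)$. On a small cube of
side $r$ centered at the origin, $b_0$ vanishes on one half and is at least
$\log(1/(r\sqrt n))$ on the other. Hence $b_0\notin BMO(\Rn)$. Since
$b_0f_-=0$ and $Tf_+=0$ on $H_-$,
$$
[b_0,T]f=[\beta,T]f_++b_0Tf_-.
$$
The first term has just been estimated. The second vanishes outside
$B(0,1)\cap H_+$, where $p=2$ and $q=3$. By H\"older's inequality,
\begin{align*}
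\|b_0Tf_-\|_{L^{p(\cdot)}}
&\le\|\beta\|_{L^6}\|Tf_-\|_{L^3(B(0,1))}\\
&\le\|\beta\|_{L^6}\|Tf_-\|_{L^{q(\cdot)}}
\le C\|f_-\|_{L^{p(\cdot)}}.
\end{align*}
So $[b_0,T]$ is bounded on $L^{p(\cdot)}(\Rn)$ as well. \qed

\section{Concluding remarks}\label{sec:concluding}

\begin{remark}
Let $\Omega$ be bounded, have mean value zero, and satisfy (\ref{H}). By
Theorem~\ref{th:lattice}, a commutator $[b,T]$ which is bounded on one
saturated quasi-Banach lattice is bounded on $L^{p(\cdot)}(\Rn)$ for every
$p\in\mathcal{M}(\Rn)$. Moreover, the infimum of
$\|[b,T]\|_{\mathcal{B}(X)}$ over all such lattices is comparable to
$\|b\|_*$. Among these lattices are the spaces $L^r(w)$ with $0<r<\infty$
and an arbitrary measurable weight $0<w<\infty$.
\end{remark}

\begin{remark}
For $n\ge2$ there are non-zero $\Omega\in C^\infty(S^{n-1})$ with mean value
zero which violate (\ref{H}). So the oddness assumption in \cite{KL} cannot
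simply be omitted if one keeps all exponents with $1<p_-\le p_+<\infty$,
and (\ref{H}) is its exact replacement. Theorem~\ref{Main}(c) is consistent
with \cite{CC,TYYZ}, because our exponent does not satisfy the Muckenhoupt
condition.
\end{remark}

\begin{remark}
Theorem~\ref{th:lattice}(b) extends to commutators of any order $d$. If
$b(x)-b(y)$ is replaced by $(b(x)-b(y))^d$ in the definition of $N_X(b)$,
then $\|b\|_*^d\le C_{\Omega,d}N_X(b)$. Indeed, in the proof of
Lemma~\ref{le:cycle} one replaces $16$ by $8(d+1)$, expands
$(\tilde b(x)+\tilde b(y))^d$, and applies (\ref{eq:cheb}) to
$\tilde b^{\,i}\chi_E$ for $0\le i\le d$. This gives
$N_X(b)\ge c(s'-s)^d$, and the rest of the argument changes only in the
homogeneity with respect to $b$.
\end{remark}

\begin{remark}
The constant $C_\Omega$ was obtained by compactness, and the proof gives no
explicit bound for it.
\end{remark}

\begin{thebibliography}{99}

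\bibitem{AFM}
H. Aimar, L. Forzani, and F. J. Mart\'{\i}n-Reyes,
\textit{On weighted inequalities for singular integrals},
Proc. Amer. Math. Soc. \textbf{125} (1997), 2057--2064.

\bibitem{AFP}
L. Ambrosio, N. Fusco, and D. Pallara,
\textit{Functions of Bounded Variation and Free Discontinuity Problems},
Oxford University Press, 2000.

\bibitem{CC}
L. Chaffee and D. Cruz-Uribe,
\textit{Necessary conditions for the boundedness of linear and bilinear
commutators on Banach function spaces}, arXiv:1701.07763.

\bibitem{CPP}
D. Chung, M. C. Pereyra, and C. P\'erez,
\textit{Sharp bounds for general commutators on weighted Lebesgue spaces},
Trans. Amer. Math. Soc. \textbf{364} (2012), 1163--1177.

\bibitem{CRW}
R. R. Coifman, R. Rochberg, and G. Weiss,
\textit{Factorization theorems for Hardy spaces in several variables},
Ann. of Math. (2) \textbf{103} (1976), 611--635.

\bibitem{CFMP}
D. Cruz-Uribe, A. Fiorenza, J. M. Martell, and C. P\'erez,
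\textit{The boundedness of classical operators on variable $L^p$ spaces},
Ann. Acad. Sci. Fenn. Math. \textbf{31} (2006), 239--264.

\bibitem{CMP}
D. Cruz-Uribe, J. M. Martell, and C. P\'erez,
\textit{Weights, Extrapolation and the Theory of Rubio de Francia},
Birkh\"auser, 2011.

\bibitem{Di04}
L. Diening,
\textit{Maximal function on generalized Lebesgue spaces $L^{p(\cdot)}$},
Math. Inequal. Appl. \textbf{7} (2004), 245--253.

\bibitem{Di05}
L. Diening,
\textit{Maximal function on Musielak-Orlicz spaces and generalized Lebesgue
spaces}, Bull. Sci. Math. \textbf{129} (2005), 657--700.

\bibitem{DHHR}
L. Diening, P. Harjulehto, P. H\"ast\"o, and M. R\r{u}\v{z}i\v{c}ka,
\textit{Lebesgue and Sobolev Spaces with Variable Exponents},
Lecture Notes in Math. 2017, Springer, 2011.

\bibitem{Duo}
J. Duoandikoetxea, \textit{Fourier Analysis}, Amer. Math. Soc., 2001.

\bibitem{GOR}
F. Gon\c{c}alves, T. Oikari, and T. Roberts,
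\textit{An $A_1$ characterization of the boundedness of the maximal function
on weighted variable Lebesgue spaces}, arXiv:2611.33058.

\bibitem{GLW}
W. Guo, J. Lian, and H. Wu,
\textit{The unified theory for the necessity of bounded commutators and
applications}, J. Geom. Anal. \textbf{30} (2020), 3995--4035.

\bibitem{Hy}
T. P. Hyt\"onen,
\textit{The $L^p$-to-$L^q$ boundedness of commutators with applications to
the Jacobian operator}, J. Math. Pures Appl. (9) \textbf{156} (2021),
351--391.

\bibitem{HRT}
T. P. Hyt\"onen, L. Roncal, and O. Tapiola,
\textit{Quantitative weighted estimates for rough homogeneous singular
integrals}, Israel J. Math. \textbf{218} (2017), 133--164.

\bibitem{Janson}
S. Janson,
\textit{Mean oscillation and commutators of singular integral operators},
Ark. Mat. \textbf{16} (1978), 263--270.

\bibitem{KL}
A. Yu. Karlovich and A. K. Lerner,
\textit{Commutators of singular integrals on generalized $L^p$ spaces with
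variable exponent}, Publ. Mat. \textbf{49} (2005), 111--125.

\bibitem{Le26}
A. K. Lerner,
\textit{An integral test for the maximal operator on variable Lebesgue
spaces}, arXiv:2611.39868.

\bibitem{LNa}
A. K. Lerner and F. Nazarov,
\textit{Intuitive dyadic calculus: the basics},
Expo. Math. \textbf{37} (2019), 225--265.

\bibitem{LOR}
A. K. Lerner, S. Ombrosi, and I. P. Rivera-R\'{\i}os,
\textit{Commutators of singular integrals revisited},
Bull. Lond. Math. Soc. \textbf{51} (2019), 107--119.

\bibitem{LP}
A. K. Lerner and C. P\'erez,
\textit{A new characterization of the Muckenhoupt $A_p$ weights through an
extension of the Lorentz-Shimogaki theorem},
Indiana Univ. Math. J. \textbf{56} (2007), 2697--2722.

\bibitem{LT}
J. Lindenstrauss and L. Tzafriri,
\textit{Classical Banach Spaces II. Function Spaces}, Springer, 1979.

\bibitem{LN}
E. Lorist and Z. Nieraeth,
\textit{Banach function spaces done right},
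Indag. Math. \textbf{35} (2024), 247--268.

\bibitem{Ni}
Z. Nieraeth, \textit{The Muckenhoupt condition}, arXiv:2405.20907.

\bibitem{Ru14}
D. V. Rutsky,
\textit{$A_1$-regularity and boundedness of Calder\'on-Zygmund operators},
Studia Math. \textbf{221} (2014), 231--247; corrigendum, ibid. (2019).

\bibitem{Ru18}
D. V. Rutsky,
\textit{$A_1$-regularity and boundedness of Riesz transforms in Banach
lattices}, J. Math. Sci. (N.Y.) \textbf{229} (2018), 561--567.

\bibitem{SIN}
Y. Sawano, M. Izuki, and T. Noi,
\textit{Vector-valued Hardy--Littlewood maximal inequalities on ball Banach
function spaces}, arXiv:2608.15511.

\bibitem{Str}
J.-O. Str\"omberg,
\textit{Bounded mean oscillation with Orlicz norms and duality of Hardy
spaces}, Indiana Univ. Math. J. \textbf{28} (1979), 511--544.

\bibitem{TYYZ}
J. Tao, D. Yang, W. Yuan, and Y. Zhang,
\textit{Compactness characterizations of commutators on ball Banach function
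spaces}, arXiv:2101.07407.

\bibitem{WW}
Y. Wen and H. Wu,
\textit{Improvement to characterizations of BMO in terms of endpoint bounds
for commutators and some counterexamples}, arXiv:2611.14012.

\end{thebibliography}
\end{document}
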